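# Consecutive cycle lengths in colour-critical graphs: from k to 2k − O(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Huo and Ma proved that for k ≥ 6 every non-complete (k+1)-critical graph has cycles of k consecutive lengths. They suggested that k+1 should be the right number. We prove this for every k ≥ 6. We then show that only small graphs can come close to this bound: every n-vertex (k+1)-critical graph has cycles of min{n−2, 2k−O(1)} consecutive lengths. The coefficient 2 is best possible. The same bound holds for every 2-connected graph that has minimum degree at least k and contains a triangle.

## 1. Introduction

Graphs are finite and simple. Let ρ(G) be the largest number of consecutive integers that are all cycle lengths of G. A graph is *(k+1)-critical* if it is not k-colourable but all its proper subgraphs are. For k ≥ 2, such a graph is 2-connected and has minimum degree at least k.

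### Previous results

Gao, Huo, Liu and Ma [8] proved that χ(G) = k+1 implies ρ(G) ≥ k−1. The main theorem of Gao, Huo and Ma [9] gives ρ(G) ≥ k for k ≥ 6, unless some block of G is K_{k+1}. They also proved ρ(G) ≥ k for every 2-connected graph G ≠ K_{k+1} that contains a triangle and has δ(G) ≥ k. They noted that the join K_{k−2} ∨ C₅ is (k+1)-critical with ρ = k+1, and suggested that every non-complete (k+1)-critical graph has ρ ≥ k+1.

Later work obtained the bound k under other hypotheses. Lin, Wang and Zhou [14] proved it for 3-connected non-bipartite graphs other than K_{k+1} with δ ≥ k ≥ 6. Li and Zhan [13] added the cases k = 4, 5. See [1, 16] for related results on admissible cycles and on cycle lengths modulo k.

For triangle-free graphs of chromatic number k+1, Kostochka, Sudakov and Verstraëte [11] proved ρ = Ω(k² log k). Chen and Ning [4] constructed arbitrarily large 4-critical graphs with ρ = 4. To my knowledge, k has remained the best general lower bound for non-complete (k+1)-critical graphs, even for those of large order.

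### New results

**Theorem 1.** Let k ≥ 6. Every non-complete (k+1)-critical graph G has ρ(G) ≥ k+1. The same holds for k ∈ {4,5} if G contains a 4-cycle.

This is sharp, by K_{k−2} ∨ C₅. It implies the main theorem of [9], because a copy of K_{k+1} that is not a block has an ear, and the ear gives k consecutive cycle lengths.

For larger graphs the bound doubles.

**Theorem 2.** There is an absolute constant c₀ such that, for every k ≥ 3, every n-vertex (k+1)-critical graph G satisfies

ρ(G) ≥ min{n−2, 2k−c₀}.

Consequently, every graph of chromatic number k+1 and clique number ω has ρ ≥ 2k − max{ω, c₀}.

In particular, a (k+1)-critical graph on at least 2k vertices has k − O(1) consecutive odd cycle lengths, compared with ⌊k/2⌋ in [9]. Theorem 2 rests on the following analogue of Dirac's circumference theorem.

**Theorem 3.** There is an absolute constant c₁ such that every 2-connected n-vertex graph G that contains a triangle and has δ(G) ≥ k satisfies ρ(G) ≥ min{n−2, 2k−c₁}.

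This is sharp up to the value of c₁: the join of K_k with an independent set of size at least k has ρ = 2k−2. Theorem 2 is also nearly sharp.

**Proposition 4.** For 2 ≤ j ≤ k there is a (k+1)-critical graph with at least j! vertices and no cycle longer than 2k + j(j−1).

Taking j = ⌈log k⌉ gives critical graphs of order superpolynomial in k with ρ ≤ 2k + O(log² k).

The constants c₀ and c₁ are large and are not optimised. The suggestion of [9] is not settled here for k = 3, or for C₄-free graphs with k ∈ {4,5}. Nor do we decide whether ρ must tend to infinity with n when k ≥ 4 is fixed.

## 2. Tools

We write |G| for the order of G. For a vertex set D, N(D) is the set of vertices outside D that have a neighbour in D. A *2-connected rooted graph* is a triple (R,x,y), with x ≠ y, such that R+xy is 2-connected. Paths are *admissible* if their lengths form an arithmetic progression with difference 1 or 2.

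We use the following published results.

- **(T1)** (Chiba, Ota and Yamashita [5], extending [8].) Let d ≥ 2, let (R,x,y) be a 2-connected rooted graph, and let z ∈ V(R), possibly with z ∈ {x,y}. Suppose V(R)∖{x,y,z} is nonempty and all its vertices have degree at least d. Then R has d−1 admissible x–y paths.
- **(T2)** ([9, Lemma 3.2].) Let H be connected and non-bipartite, with δ(H) ≥ 3 and a cycle of length c. For every partition of V(H) into nonempty sets A and B, there are paths of all lengths 1,…,c−1 with one end in A and the other in B.
- **(T3)** (Bondy [2].) A graph on n ≥ 3 vertices with minimum degree at least n/2 either has cycles of all lengths 3,…,n or is K_{n/2,n/2}.
- **(T4)** (Enomoto [6].) In a 3-connected graph G with δ(G) ≥ d, any two vertices are joined by a path of length at least min{|G|−1, 2d−2}.
- **(T5)** (Mader [17].) A graph of average degree at least 4m has an m-connected subgraph.
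- **(T6)** (Thomas and Wollan [19].) In a 10m-connected graph, any m disjoint pairs of vertices can be joined by m disjoint paths.

We also use five elementary facts.

**Sums.** Let I be a set of r ≥ 2 consecutive integers, and let J be an m-term progression with difference 1 or 2. Then I+J consists of at least r+m−1 consecutive integers, and of at least 2m if the difference is 2.

**Linking.** Let (R,x,y) be a 2-connected rooted graph, and let B be a subgraph with at least two vertices. By Menger's theorem there are disjoint, possibly trivial, paths from x and y to B that meet B only in their last vertices x′ and y′. Hence the x–y path lengths of R include a translate of the x′–y′ path lengths of B.

**End-blocks.** An end-block is a block containing at most one cut vertex. In a graph of minimum degree at least d ≥ 3, each end-block is 2-connected, and all but at most one of its vertices have degree at least d in it. By (T1), any two of its vertices are joined in it by d−1 admissible paths.

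**Identification.** Let D induce a connected subgraph of a 2-connected graph G, and partition N(D) into nonempty sets X and Y. Form the rooted graph ⟨D;X,Y⟩ by adding two nonadjacent roots to G[D]. The first is joined to the vertices of D with a neighbour in X, and the second to those with a neighbour in Y. This rooted graph is 2-connected, because for each v ∈ D every component of G[D]−v has a neighbour in X∪Y. A path between the roots lifts to an X–Y path of G of the same length, with interior in D.

**Rotation** (Pósa). If v₀v₁…v_L is a path and v₀v_a is an edge, then v_{a−1}…v₀v_a…v_L is a path on the same vertices. The vertices v_a,…,v_L keep their positions.

**Lemma 5.** Let d ≥ 3 and let (R,x,y) be a 2-connected rooted graph. Suppose H ⊆ V(R)∖{x,y} is nonempty and every vertex of H has at least d neighbours in H∪{x,y}. Then R has d−1 admissible x–y paths.

*Proof.* If R[H∪{x,y}]+xy is 2-connected, apply (T1). Otherwise this graph has an end-block B that does not contain the edge xy. All but at most one of the vertices of B lie in H and have degree at least d in B. Apply linking and (T1) to B. ∎

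## 3. Paths between precoloured vertices

The next lemma is the main tool for Theorem 1. It replaces the degree hypothesis of (T1) by a colouring hypothesis, and in return it forces the common difference to be 1. Its proof adapts the contraction method of [7, 8, 15].

**Lemma 6.** Let k ≥ 3, and let (R,x,y) be a 2-connected rooted graph with xy ∉ E(R). Suppose some assignment φ of colours from {1,…,k} to x and y, possibly equal, does not extend to a proper k-colouring of R. Then R has x–y paths of k−1 consecutive lengths.

*Proof.* Take a counterexample with |R| minimum, and put D = V(R)∖{x,y}.

**(a) Both R−x and R−y are k-colourable.** Otherwise one of them contains a (k+1)-critical graph B. Link x and y to vertices x′ and y′ of B. Delete the edge x′y′ if it is present, and give x′ and y′ different colours. This colouring does not extend. By minimality, B has x′–y′ paths of k−1 consecutive lengths, and linking gives a contradiction.

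**(b) For every nonempty E ⊆ D, φ extends to R−E.** Choose H ⊆ D minimal such that φ does not extend to R[H∪{x,y}]. Then H is nonempty. Let B₀ be the block of R[H∪{x,y}]+xy that contains xy.

Every other block misses x or y, so it is k-colourable by (a). Thus any k-colouring of B₀−xy extends block by block. The minimality of H gives V(B₀) = H∪{x,y}. The minimality of R then gives H = D, which proves (b).

It follows from (b) that R[D] is connected and that every vertex of D has degree at least k.

**(c) The vertex x lies in a triangle.** Suppose N(x) is independent. Give all its vertices one colour different from φ(x) and φ(y). This colouring fails to extend to some component E of R−({x,y}∪N(x)). We have N(E) ⊆ N(x)∪{y} and |N(E)| ≥ 2.

Let P be a shortest path from y to N(E) in the connected graph R−x, and let w be its last vertex. In particular, w = y if y ∈ N(E). Put X = N(E)∖{w}. Then X ⊆ N(x), and P avoids E∪X.

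Since X is monochromatic, ⟨E;X,{w}⟩ satisfies the hypothesis of the lemma. It is smaller than R, so there are X–w paths through E of k−1 consecutive lengths. Extending each by an edge to x and by P gives a contradiction. This proves (c).

Let K be a maximal clique containing x, with q = |K| ≥ 3. Note that y ∉ K. Within K, the vertex x is joined to each other vertex by paths of lengths 1,…,q−1. If q ≥ k, these paths and a shortest path in R−x from K∖{x} to y give the conclusion. So q ≤ k−1. The vertices of K∖{x} have degree at least k, so R has a vertex outside K∪{y}.

**(d) The graph R−K is connected.** Suppose it has a component E that does not contain y. By (b), φ extends to R−E. By (a), R[K∪E] is k-colourable. Permute the colours of the second colouring so that the two agree on the clique K. This extends φ to R, a contradiction.

Obtain R′ from R−x by contracting K∖{x} to a vertex t.

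**(e) The rooted graph (R′,t,y) is 2-connected.** It has at least three vertices. The graph R′−t is connected by (d), and R′−y is connected because R[D] is.

Suppose some other vertex b is a cut vertex of R′+ty. Let E be a component of (R′+ty)−b that contains neither t nor y. Then N_R(E) = {x,b}. By (b), φ extends to R−E, and the resulting colours of x and b do not extend to E. By minimality, ⟨E;{x},{b}⟩ has paths of k−1 consecutive lengths between its roots. Any b–y path in R−x avoids E, and appending one gives a contradiction. This proves (e).

Every vertex outside K has at most q−1 neighbours in K. Hence every vertex of R′ other than t and y has degree at least k−(q−2). By (T1), R′ has k−q+1 admissible t–y paths. Combining their lifts with the paths inside K gives at least (q−1)+(k−q+1)−1 = k−1 consecutive lengths. This is the final contradiction. ∎

## 4. Proof of Theorem 1

### 4.1 Graphs with a 4-cycle

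Let k ≥ 4, and let G be a non-complete (k+1)-critical graph that contains a 4-cycle.

Suppose G has a 2-cut {u,v}, and let D₁ and D₂ be components of G−{u,v}. A k-colouring of G−D_i does not extend to D_i. By Lemma 6, each D_i carries u–v paths of k−1 consecutive lengths. Hence ρ(G) ≥ 2k−3 ≥ k+1.

So assume G is 3-connected. The vertices of a 4-cycle induce C₄, K₄⁻ (that is, K₄ minus an edge) or K₄.

**Case 1: G has an induced 4-cycle F.** Colour F properly with two colours. This colouring does not extend to a k-colouring of some component D of G−F. Since |N(D)| ≥ 3, the two colours partition N(D) into nonempty sets X and Y. Lemma 6 gives X–Y paths through D of k−1 consecutive lengths. Each can be closed in F by a path of length 1 or of length 3. So ρ(G) ≥ k+1.

**Case 2: G has an induced K₄⁻.** Choose a largest clique K whose set S of common neighbours contains two nonadjacent vertices. Then q = |K| ≥ 2.

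The graph G[S] has no induced three-vertex path, since its middle vertex could be added to K. So G[S] is a disjoint union of at least two cliques. Let Q be a largest one, put c = |Q|, and fix v ∈ S∖Q. Since G contains no K_{k+1}, we have q+c ≤ k.

Colour K with q colours and S properly with c other colours. This colouring does not extend to a k-colouring of some component D of G−(K∪S). Let H ⊆ D be a minimal set to which it does not extend. For every h ∈ H, the number of neighbours of h in H plus the number of colours on its neighbours in K∪S is at least k. Lemma 5 therefore gives the following.

(∗) Partition N(D) into nonempty sets X and Y. Suppose each vertex of H sees at most a colours on X and at most b colours on Y, where a,b ≥ 1 and a+b ≤ k−1. Then there are k−a−b+1 admissible X–Y paths through D.

Indeed, in ⟨D;X,Y⟩ each vertex of H has at least k−a−b+2 neighbours among H and the roots.

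We have N(D) ⊄ K. Otherwise a k-colouring of the proper subgraph G[K∪D] would, after permuting colours, extend our colouring to D. Two subcases remain.

*Subcase 2a: N(D) meets both K and S.* Put X = N(D)∩K and Y = N(D)∩S. No vertex of D is adjacent to all of K. So (∗), with a = q−1 and b = c, gives k−q−c+2 admissible paths.

Any x ∈ K and y ∈ S are joined in G[K∪S] by paths of all lengths 1,…,q+c. To see this, fix x′ ∈ K∖{x}.

- If y ∈ Q, the clique K∪Q gives the lengths up to q+c−1. A path that starts with xvx′ and then covers the rest of K∪Q gives the length q+c.
- If y ∉ Q, use the edge xy, or an x–x′ path in K∪Q followed by x′y.

Hence ρ(G) ≥ (q+c)+(k−q−c+2)−1 = k+1.

*Subcase 2b: N(D) ⊆ S.* By 3-connectivity, |N(D)| ≥ 3.

Suppose c = 1. Apply (∗) to any partition of N(D), with a = b = 1, to get k−1 admissible paths. Since |S| ≥ 3, any two vertices of S are joined in G[K∪S] by paths of lengths 2, 3 and 4. So ρ(G) ≥ k+1.

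Suppose c ≥ 2. Partition N(D) so that X is monochromatic and Y uses at most c−1 colours. Then (∗) gives k−c+1 admissible paths. We claim that any two vertices u,u′ ∈ S are joined in G[K∪S] by paths of all lengths 2,…,c+2. Fix distinct z,z′ ∈ K, and let Q′ be the clique Q∪{z,z′}.

- If u,u′ ∈ Q, use paths in Q′. For the length c+2, take a spanning path of Q′ through zz′ and replace that edge by zvz′.
- If u ∈ Q and u′ ∉ Q, use a u–z path in Q′ followed by zu′.
- If u,u′ ∉ Q, use uzu′, or extend a z–z′ path in Q′ by the edges uz and z′u′.

Hence ρ(G) ≥ (c+1)+(k−c+1)−1 = k+1.

**Case 3: G contains K₄ but no induced K₄⁻.** Let K be a maximal clique with at least four vertices. Every vertex outside K has at most one neighbour in K. Take a component D of G−K and any partition of N(D) into nonempty sets X and Y. Every vertex of D has degree at least k in ⟨D;X,Y⟩, so (T1) gives k−1 admissible paths. Closing them in K by paths of lengths 1, 2 and 3 gives ρ(G) ≥ k+1.

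### 4.2 Graphs with no 4-cycle

**Lemma 7.** A 2-connected graph H with no 4-cycle and with δ(H) ≥ d ≥ 3 has a cycle of length at least 2d+3.

*Proof.* Suppose a longest cycle C has length c ≤ 2d+2. Any two vertices have at most one common neighbour.

Take a longest path v₀v₁…, and let U consist of its first c vertices (or all of them, if there are fewer). Then N(v₀) ⊆ U. By rotation, N(v_{a−1}) ⊆ U for every neighbour v_a of v₀. Thus c ≥ d+(d−1)+…+1, which forces d ≤ 4.

Next we show that |H| > c. Every vertex v satisfies |H| ≥ 1+(d−1)deg(v). For d = 4 this gives |H| ≥ 13. If d = 3 and |H| ≤ 8, it shows that H is cubic on 8 vertices. Then each vertex lies in a triangle, since otherwise |H| ≥ 10. It lies in only one, since H has no 4-cycle. This is impossible because 3 does not divide 8.

Let D be a component of H−C, and put m = |N(D)| ≥ 2. An *ear* is a path with distinct ends on C and nonempty interior in D. No ear is longer than either arc of C between its ends. As H has no 4-cycle, the ends of an ear are at distance at least 3 on C. Hence 3m ≤ c, and (d,m) is one of (3,2), (4,3) and (4,2).

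Ears have length at most 4 in the first two cases, and at most 5 in the third. By Menger's theorem, a cycle of length j in D yields an ear of length at least ⌈j/2⌉+2.

*Suppose (d,m) = (4,2).* Then cycles in D have length at most 6. At most one vertex of D is adjacent to both vertices of N(D). So there is z ∈ D such that every other vertex of D has at least three neighbours in D.

Consider any longest path v₀v₁…z in D that ends at z. The vertex v₀ has at least three neighbours among v₁,…,v₅. They include v₁, and no two of their indices differ by 2. Hence v₀ is adjacent to v₅ and to some v_a with a ∈ {2,4}. The same argument, applied to the rotated path, shows that v_{a−1} is adjacent to v₅. Now v₀v_av_{a−1}v₅ is a 4-cycle, a contradiction.

*In the other two cases*, m = d−1 and every cycle in D is a triangle. So |D| ≥ 2, and each block of D is an edge or a triangle. A leaf of D is adjacent to all of N(D), so D has at most one leaf. Hence D has a triangle uvw in which u and v have no other neighbours in D.

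The vertices u and v have disjoint neighbourhoods in N(D), so 2(d−2) ≤ d−1. Thus d = 3, and we may write N(D) = {a,b}, where ua and vb are the only edges from {u,v} to C. Since there is no 4-cycle, w is adjacent to neither a nor b. So w has a neighbour w′ ∈ D∖{u,v}.

A shortest path from w′ to C in H−w avoids u and v. By symmetry, suppose it ends at a. Then bvuww′…a is an ear of length at least 5, a contradiction. ∎

Now let k ≥ 6, and let G be (k+1)-critical with no 4-cycle. We finish as in [9, 11]. Some level of a breadth-first search tree has chromatic number at least ℓ = ⌈(k+1)/2⌉ ≥ 4. Let H be an ℓ-critical subgraph of that level. By Lemma 7, H has a cycle of length at least 2ℓ+1 ≥ k+2.

Let r be the lowest common ancestor of V(H). Choose a child of r with descendants in H, let A be the set of those descendants, and put B = V(H)∖A. Both sets are nonempty. All tree paths from A to B have the same length and are internally disjoint from H. By (T2), ρ(G) ≥ k+1. This completes the proof of Theorem 1. ∎

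## 5. Path lengths in highly connected graphs

A *(g,s)-chain* is a finite set of integers whose successive elements differ by at most g, and whose largest and smallest elements differ by at least s. The sum of a (g,s)-chain and a (g,s′)-chain contains a (g,s+s′)-chain.

A graph with at least two vertices is *(g,s)-flexible* if, for all distinct vertices x and y, the set of x–y path lengths contains a (g,s)-chain. By linking, a 2-connected graph with a (g,s)-flexible subgraph is itself (g,s)-flexible.

**Proposition 8.** There are absolute integer constants κ and g such that, for all sufficiently large d, every κ-connected graph G with δ(G) ≥ d and |G| ≥ 2d is (g, 2d−g)-flexible.

We will show that G either is flexible with room to spare or has a vertex cover of size O(d). In the second case a long path can be shortened in bounded steps. The breadth-first search argument below goes back to [3, 20]. For related work on cycle lengths in dense graphs and on linking dense clusters, see [10, 18].

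Put γ = 10⁻⁹. A *d-spot* is a ⌈γd⌉-connected graph with at most 5d vertices.

**Lemma 9.** For large d, every graph of average degree at least d/40 contains a d-spot or a (2,2d)-flexible subgraph.

*Proof.* Take a maximum cut and apply (T5). This gives a 2-connected bipartite subgraph H with δ(H) ≥ d/400. Suppose H contains no d-spot. We first show:

(†) Every nonempty subgraph F of H with e(F) ≥ d|F|/3200 has a path with more than 5d vertices.

Pass to a subgraph of F with minimum degree at least d/3200, and take a longest path in it. By rotation, at least d/3200 vertices have all their neighbours in this subgraph on the path. So the vertices of the path span at least (d/3200)²/2 edges. If there were at most 5d of them, (T5) would give a d-spot. This proves (†).

We now show that H is (2,2d)-flexible. Fix distinct vertices x and y. Take a breadth-first search tree rooted at x, with levels L₀,L₁,…. Every edge joins two consecutive levels. By averaging, there is a connected graph F ⊆ H[L_i∪L_{i+1}] with e(F) ≥ d|F|/1600.

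Put U = V(F)∩L_i, so that |U| ≥ 2. Let T be the minimal subtree of the search tree containing U, and let r be its top vertex. Then r has at least two children in T, and V(T)∩V(F) = U.

There are two disjoint paths from {x,y} to T∪F that meet T∪F only in their last vertices, with one of them ending at r. To see this, identify V(T∪F)∖{r} to one vertex z*. The tree path from x to r shows that z* does not separate {x,y} from {r,z*}. No other single vertex does, because H is 2-connected. Now apply Menger's theorem.

Let z ≠ r be the last vertex of the other path. It suffices to find a (2,2d)-chain of r–z path lengths in T∪F.

Let U_z be the set of descendants of z in U, where a vertex counts as its own descendant. If z ∉ V(T), then U_z is empty. One of the sets U_z and U∖U_z, call it A, is incident with at least half the edges of F. By (†), those edges contain a path P with more than 5d vertices. Every second vertex of P lies in A. Define p, p′ and Q as follows.

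- If A = U∖U_z, put (p,p′) = (z,r). Let Q be a downward path in T from z to U, or the trivial path at z if z ∈ V(F).
- If A = U_z, put (p,p′) = (r,z). Let Q be a downward path in T from r to U, through a child of r whose subtree does not contain z.

In both cases, for every a ∈ A, the upward tree path from a to p′ avoids Q and meets F only in a. Its length does not depend on a.

Start at p, follow Q, and continue inside F until first meeting P. Follow P in the longer direction, stop at any vertex a ∈ A, and go up to p′. The lengths obtained form a progression with difference 2 whose extreme terms differ by at least 5d/2−2 ≥ 2d. ∎

**Lemma 10.** Fix a positive integer β, and let d be large. Suppose δ(G) ≥ d and G has a vertex cover Z with |Z| ≤ βd. If P is a path of length L > 72β, then some path with the same ends has length between L−72β and L−1.

*Proof.* Write P = v₀…v_L. Since Z is a vertex cover, L ≤ 2βd. Put m = 12β and u_i = v_{5i} for 1 ≤ i ≤ m.

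If u_i has at least m neighbours outside Z∪V(P), let u_i′ be one of them, choosing these vertices distinct. Otherwise put u_i′ = u_i. Vertices outside Z have all their neighbours in Z. So in both cases u_i′ has at least d−6m−1 ≥ d/2 neighbours in (Z∪V(P))∖{v₀,…,v_{5m}}. In the paths below, u_iu_i′ is read as a single vertex when u_i′ = u_i.

Suppose u_i′ and u_j′, with i < j, have a common neighbour w ∈ Z∖V(P). Replace the segment of P from u_i to u_j by u_iu_i′wu_j′u_j. This shortens P by at least 1 and at most 5m, as required.

Otherwise there are at least md/2−βd = 5βd pairs (i,p) with p > 5m and u_i′v_p ∈ E(G). Split {5m+1,…,L} into at most 2βd/m+1 intervals of size at most m. For large d we have 2m(2βd/m+1) < 5βd. So some interval contains the second coordinates of at least 2m pairs.

On these pairs, p−i takes at most 2m−1 values. Hence two of them, (i,p) and (j,q), satisfy q−p = j−i > 0. Consider the path

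v₀ … u_i u_i′ v_p v_{p−1} … u_j u_j′ v_q … v_L.

It omits 6(j−i) edges of P and adds between two and four edges. So it is shorter than P by at least 1 and at most 6m = 72β. ∎

*Proof of Proposition 8.* Define

s = 5/γ, κ = 10(s+1), α = 5(s+1), ν = 2·10⁴α³, β = α+12ν, g = 72β+2.

We may assume that no subgraph of G is (8,2d)-flexible, since otherwise linking finishes the proof.

**Step 1: G does not contain s+2 disjoint d-spots.** Suppose it does. Given distinct vertices x and y, choose s of the spots, D₁,…,D_s, that avoid x and y. Choose distinct vertices a_i,b_i in each D_i. By (T6), there are disjoint paths joining the pairs (x,a₁), (b₁,a₂), …, (b_s,y).

Add virtual edges so that each V(D_i) becomes a clique. Shortcut each of the s+1 paths to an induced path of the enlarged graph. Each path now has at most two vertices in each D_i. Replace its virtual edges one at a time, each by a shortest path in the relevant D_i that avoids all other vertices used so far.

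These replacements are possible and use boundedly many vertices. Indeed, deleting fewer than γd/2 vertices from D_i leaves a connected graph with minimum degree at least γd/2 and at most 5d vertices. Every vertex has at most three neighbours on a shortest path, so a shortest path in this graph has at most 30/γ vertices. At most s+1 replacements are made in each D_i.

Now delete from D_i all used vertices except a_i and b_i. For large d, the remaining graph is 2-connected and has minimum degree at least γd/2. By (T1), its a_i–b_i path lengths contain a (2, γd/2−2)-chain. Summing over i gives a (2, 5d/2−2s)-chain of x–y path lengths. So G is (2,2d)-flexible, a contradiction.

Let W be the vertex set of a maximal family of disjoint d-spots. Then |W| ≤ αd. By Lemma 9,

(‡) every nonempty subgraph of G−W has average degree less than d/40.

Let X be the set of vertices outside W with at least 0.9d neighbours in W, and put Y = V(G)∖(W∪X). A *link* is a path of length 1 or 2 in G−W with both ends in X.

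**Step 2: G does not contain 2νd disjoint links.** Suppose it does. Keep νd of them that have the same length j, and orient each one. A link from a to b *serves* the ordered pairs in (N(a)∩W) × (N(b)∩W). Call a pair in W×W *poor* if fewer than 2αd of the kept links serve it.

By averaging, some link serves at most (αd)²·2αd/(νd) = d²/10⁴ poor pairs. Let S₁×S₂ be the set of all pairs that it serves. From S₁, delete every vertex that is the first coordinate of more than d/10 poor pairs of S₁×S₂. Do the same for S₂ with second coordinates. At most d/1000 vertices are deleted from each set.

Define a graph Γ on the union of the two remaining sets. Join distinct vertices w and w′ if at least one of (w,w′) and (w′,w) is not poor. Then

δ(Γ) ≥ 0.9d − d/1000 − d/10 − 1 ≥ 3d/4.

Let Γ′ be an end-block of Γ. Each edge ww′ of Γ′ is served, in one of its two orders, by at least 2αd links. Each such link gives a w–w′ path of length j+2 in G. Let H be the subgraph of G induced by V(Γ′) together with all kept links that serve an edge of Γ′.

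Any two vertices x,y of H can be joined by disjoint paths to distinct vertices x′,y′ of Γ′, using no other vertices outside the links that contain x or y. This holds because each link has two distinct exits into Γ′. If x and y lie on the same link, leave it in opposite directions.

The graph Γ′ has at least 3d/4−1 admissible x′–y′ paths, each with fewer than αd edges. In each path, greedily replace the edges by distinct serving links that avoid x and y. This multiplies its length by j+2 ∈ {3,4}. Since 3(3d/4−2) ≥ 2d, the graph H is (8,2d)-flexible, a contradiction.

**Step 3: G has a vertex cover of size at most βd.** Let U be the vertex set of a maximal family of disjoint links. By Step 2, |U| ≤ 6νd. By maximality, X∖U is independent, and every vertex of Y∖U has at most one neighbour in X∖U.

So every vertex of Y∖U has at least d/10−1 ≥ d/20 neighbours in U∪Y. By (‡),

|Y∖U|·d/20 ≤ (|U|+|Y∖U|)·d/40.

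Hence |Y∖U| ≤ |U|, and W∪U∪Y is a vertex cover of size at most βd.

By (T4), any two vertices of G are joined by a path of length at least 2d−2. Apply Lemma 10 repeatedly until the length is at most 72β. The lengths that occur form a (g, 2d−g)-chain. ∎

## 6. Proofs of Theorems 2 and 3 and Proposition 4

The next lemma handles graphs with a small vertex cut.

**Lemma 11.** Let G be a 2-connected graph containing a triangle T. If G has disjoint subgraphs H₁ and H₂ of minimum degree at least d ≥ 12, then ρ(G) ≥ 2d−20.

*Proof.* Let B₂ be an end-block of H₂−V(T). Choose disjoint paths P₁ and P₂ from T to B₂ with minimum total length. The graph J = T∪P₁∪P₂∪B₂ is 2-connected. By minimality, each P_i is induced, and every vertex outside J has at most three neighbours on each P_i.

We claim that H₁ has a vertex outside J. Otherwise all vertices of H′ = H₁−V(T) lie on P₁∪P₂. Since δ(H′) ≥ 9 and the paths are induced, H′ meets both paths. Let u_i be the first vertex of H′ on P_i, starting from T.

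The vertex u₁ has at most one H′-neighbour on P₁. So it has a neighbour v₂ on P₂ that lies at least two steps after u₂. Likewise, u₂ has a neighbour v₁ on P₁ at least two steps after u₁. Exchanging the tails of the two paths along u₁v₂ and u₂v₁ reduces their total length. This contradiction proves the claim.

Thus H₁−V(J) is nonempty and has minimum degree at least d−9. Let B₁ be one of its end-blocks. Join B₁ to J by two disjoint paths, with ends x,y in B₁ and x′,y′ in J. The graph B₁ has d−10 admissible x–y paths.

If their common difference is 2, link x′ and y′ to T inside J. This gives x′–y′ paths of two consecutive lengths, so ρ(G) ≥ 2(d−10).

If their common difference is 1, link x′ and y′ to B₂ inside J. This gives d−4 admissible x′–y′ paths, so ρ(G) ≥ (d−10)+(d−4)−1 ≥ 2d−20. ∎

*Proof of Theorem 3.* If n ≤ 2k, then ρ(G) = n−2 by (T3). So assume n > 2k. By enlarging c₁, we may also assume that k is large. Let T be a triangle, and take κ and g from Proposition 8.

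Suppose G−V(T) contains no K_{g,g}. By the Kővári–Sós–Turán theorem [12], a K_{g,g}-free graph on at most 5k vertices has o(k²) edges. So G−V(T) contains no k-spot. By Lemma 9, it has a (2,2k)-flexible subgraph. Joining this subgraph to T by two disjoint paths gives ρ(G) ≥ 2k.

Otherwise let Q be a copy of K_{g,g} disjoint from T. Let P be a shortest path from T to Q, with ends p ∈ V(T) and q ∈ V(Q), and put F = T∪P∪Q. Choose u ∈ V(T)∖{p}, and choose w in the class of Q that does not contain q.

The triangle has u–p paths of lengths 1 and 2, and Q has q–w paths of lengths 1,3,…,2g−1. So F has u–w paths of 2g consecutive lengths.

Put G′ = G−V(F) and d = k−2g−6. Every vertex of G has at most three neighbours on P, and hence at least d neighbours in G′. Moreover, |G′| ≥ 2d. Indeed, if P has length at least 3, then p and q have disjoint neighbourhoods. If not, then |F| ≤ 2g+4, and we use n > 2k.

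Suppose G′ is not κ-connected. Deleting fewer than κ vertices then leaves at least two components, each of minimum degree at least d−κ. Lemma 11 gives ρ(G) ≥ 2(d−κ)−20.

Suppose G′ is κ-connected. Choose distinct vertices x and y of G′ adjacent to u and w, respectively. By Proposition 8, the x–y path lengths of G′ contain a (g, 2d−g)-chain. The 2g consecutive u–w path lengths in F fill all its gaps, so ρ(G) ≥ 2d−g.

In every case ρ(G) ≥ 2k−c₁ for an absolute constant c₁. ∎

*Proof of Theorem 2.* If G contains a triangle, apply Theorem 3. Otherwise [11] gives ρ(G) = Ω(k² log k), which exceeds 2k for large k. Enlarging c₀ covers the remaining values of k.

For the second statement, take a (k+1)-critical subgraph, of order n say, and a maximal matching in its complement. The unmatched vertices form a clique. Giving one colour to each matched pair and one to each unmatched vertex shows that k+1 ≤ (n+ω)/2. Hence n−2 ≥ 2k−ω. ∎

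*Proof of Proposition 4.* We use a variant of Zykov's construction [21]. Take disjoint cliques Q₁,…,Q_j with |Q_i| = i. For each transversal τ ∈ Q₁×…×Q_j, add a vertex v_τ adjacent to exactly the vertices of τ. Call the resulting graph Z.

In any proper j-colouring of the cliques, one can greedily choose a transversal that uses all j colours. So Z is not j-colourable.

Given τ, colour each Q_i with the colours 1,…,i so that its vertex in τ receives colour i. Then τ is the only transversal that uses all j colours. So Z−v_τ is j-colourable.

It follows that K_{k−j} ∨ Z has a (k+1)-critical subgraph, and that every such subgraph contains all j! vertices v_τ. The other vertices form a vertex cover of size at most k−j+j(j+1)/2. A cycle has at most twice that many vertices, namely 2k+j(j−1). ∎

## References

1. Y. Bai, A. Grzesik, B. Li and M. Prorok, Cycle lengths in graphs of given minimum degree, arXiv:2511.03085.
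2. J. A. Bondy, Pancyclic graphs I, *J. Combin. Theory Ser. B* 11 (1971).
3. J. A. Bondy and M. Simonovits, Cycles of even length in graphs, *J. Combin. Theory Ser. B* 16 (1974).
4. X. Chen and B. Ning, Cycle lengths and chords under chromatic and degree constraints, arXiv:2607.15501.
5. S. Chiba, K. Ota and T. Yamashita, Minimum degree conditions for the existence of a sequence of cycles whose lengths differ by one or two, *J. Graph Theory* (2023); arXiv:2008.09783, Theorem 3.
6. H. Enomoto, Long paths and large cycles in finite graphs, *J. Graph Theory* 8 (1984), 287–301.
7. G. Fan, Distribution of cycle lengths in graphs, *J. Combin. Theory Ser. B* 84 (2002).
8. J. Gao, Q. Huo, C.-H. Liu and J. Ma, A unified proof of conjectures on cycle lengths in graphs, *Int. Math. Res. Not.* (2022); arXiv:1904.08126.
9. J. Gao, Q. Huo and J. Ma, A strengthening on odd cycles in graphs of given chromatic number, *SIAM J. Discrete Math.* 35 (2021); arXiv:2012.10624.
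10. R. Gould, P. Haxell and A. Scott, A note on cycle lengths in graphs, *Graphs Combin.* 18 (2002).
11. A. Kostochka, B. Sudakov and J. Verstraëte, Cycles in triangle-free graphs of large chromatic number, *Combinatorica* 37 (2017), 481–494.
12. T. Kővári, V. T. Sós and P. Turán, On a problem of K. Zarankiewicz, *Colloq. Math.* 3 (1954).
13. C. Li and X. Zhan, Cycles of consecutive lengths in 3-connected graphs, arXiv:2508.14915.
14. H. Lin, G. Wang and W. Zhou, A strengthening on consecutive odd cycles in graphs of given minimum degree, arXiv:2410.00648.
15. C.-H. Liu and J. Ma, Cycle lengths and minimum degree of graphs, *J. Combin. Theory Ser. B* 128 (2018).
16. Y. Luo, J. Ma and Z. Zhao, Dean's conjecture and cycles modulo k, arXiv:2601.13552.
17. W. Mader, Existenz n-fach zusammenhängender Teilgraphen in Graphen genügend großer Kantendichte, *Abh. Math. Sem. Univ. Hamburg* 37 (1972).
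18. A. Milojević, R. Montgomery, A. Pokrovskiy and B. Sudakov, Minimising the harmonic sum of cycle lengths, arXiv:2609.26401.
19. R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, *European J. Combin.* 26 (2005).
20. J. Verstraëte, On arithmetic progressions of cycle lengths in graphs, *Combin. Probab. Comput.* 9 (2000).
21. A. A. Zykov, On some properties of linear complexes, *Mat. Sbornik* 24 (1949).
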